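\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\GBST}{\textsc{gbst}\xspace}
\newcommand{\GBSTnil}{\ensuremath{\textsc{gbst}_{\textsc{nil}}}\xspace}
\newcommand{\GBSTloc}{\ensuremath{\textsc{gbst}_{\textsc{loc}}}\xspace}
\newcommand{\twoWCST}{\textsc{2wcst}\xspace}
\newcommand{\Keys}{\mathcal{K}}
\newcommand{\cost}{\operatorname{\mathsf{cost}}}
\newcommand{\opt}{\operatorname{\mathsf{opt}}}
\newcommand{\depth}{\operatorname{\mathsf{depth}}}
\newcommand{\off}{\operatorname{\mathsf{off}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\emparagraph}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{On the Complexity of Optimal Generalized Binary Split Trees,\\
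With and Without Unsuccessful Searches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalized binary split tree is a search tree in which every node makes an equality test to one key and then a less-than test to a possibly different key. In 1984 Huang and Wong proposed an $O(n^5)$-time algorithm for finding such a tree of minimum expected cost. Their algorithm was later shown to be incorrect, which left the complexity of the problem open. We settle this question, and the answer turns on whether searches can fail. If every query is a key, an optimal tree can be computed in time $O(n^{4.6})$, for arbitrary weights. If non-key queries are allowed, the problem is NP-complete, whether the tree must locate these queries or only report them. In that case we give a pseudo-polynomial algorithm and a fully polynomial approximation scheme. Our algorithms rest on a dynamic program that records which \emph{ancestors} of a node test keys from its interval, rather than which keys they test.
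\end{abstract}


\section{Introduction}\label{sec: introduction}

Given $n$ ordered keys and the probability of each possible query, how quickly can one find a search tree of least expected cost? For trees built from three-way comparisons, Knuth's algorithm~\cite{Knuth1971} does so in time $O(n^2)$. A program, however, usually carries out a three-way comparison as an equality test followed by a less-than test, and nothing forces the two tests to use the same key~\cite[\S6.2.2 ex.~33]{Knuth1998}. Letting the keys differ gives the \emph{generalized binary split trees} (\GBST's) of Huang and Wong~\cite{HW-generalized}. Each node of a \GBST has an \emph{equality key} and a \emph{split key}. A search stops if the query equals the former, and otherwise branches according to whether the query is less than the latter.

This freedom makes optimization difficult. The queries that reach a node form an interval with \emph{holes}, namely the keys already tested at its ancestors, and the number of possible hole sets is exponential. For related kinds of trees the difficulty disappears because equality tests go to the heaviest available key, either by definition or by a theorem. Optimal \GBST's do not obey this rule. For a small example, give keys $1,\ldots,6$ the weights $4,4,2,2,2,5$. Testing key $1$ at the root and splitting at $4$, we can put keys $2$ and $6$ at depth two and the others at depth three, for a cost of $40$. Every tree that tests the heaviest key $6$ at the root costs at least $41$, since it puts either one of the keys $1,2$ below depth two or one of the keys $3,4,5$ below depth three.

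Huang and Wong~\cite{HW-generalized} proposed an $O(n^5)$-time dynamic program whose subproblems specify only an interval and a number of holes. Chrobak, Golin, Munro and Young~\cite{CGMY-huang} showed that these subproblems lack optimal substructure and that the algorithm can return a non-optimal tree. They left open whether any polynomial-time algorithm exists (see also~\cite{CGMY-simple}).

That question was posed for the \emph{successful-only} model, where every query is a key. When non-key queries can occur, we follow~\cite{CGMY-cost} in distinguishing two variants. A \GBSTnil need only report that the query is not a key, while a \GBSTloc must also determine between which two keys it lies.

\emparagraph{Our contribution.}
We determine the complexity of all three variants.
\begin{itemize}
\item In the successful-only model, an optimal \GBST can be computed in time $O(n^{4.6})$ for arbitrary weights (Theorem~\ref{thm: algorithm} in Section~\ref{sec: algorithm}). This answers the question in~\cite{CGMY-huang}, with a bound below the one claimed in~\cite{HW-generalized}.
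\item Computing an optimal \GBSTnil is NP-hard, and so is computing an optimal \GBSTloc (Theorem~\ref{thm: hardness} in Section~\ref{sec: hardness}).
\item Both hard variants have a pseudo-polynomial algorithm and a fully polynomial approximation scheme (Theorem~\ref{thm: fptas} in Section~\ref{sec: approximation}).
\end{itemize}
The contrast between the first two results is unusual. For three-way comparison trees, and for the two families discussed next, optimization is polynomial both with and without unsuccessful searches.

\emparagraph{Related types of trees.}
Split trees originate with Sheil~\cite{Sheil1978}, whose nodes test the heaviest key and split at the median. \emph{Binary split trees}~\cite{HW-optimal,Perl1984,Hester1986} allow any split key but retain the heaviest-key rule. They can be optimized in time $O(n^5)$, or $O(n^4)$ if the weights are distinct~\cite{Hester1986}. In \emph{two-way comparison search trees} (\twoWCST's) each node makes a single test of either kind. For these the heaviest-key rule is a theorem, which leads to $O(n^4)$-time algorithms~\cite{Anderson2002,CGMY-simple}. Chrobak and Young~\cite{ChrobakYoung} extended this approach to classification, where the rule can fail in a few controlled ways. In~\cite{CGMY-cost} it is shown that locating non-key queries adds at most $1$ to the optimal cost of a \twoWCST.

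\emparagraph{Related techniques.}
Bounds on the range of the weights were used to speed up dynamic programs for binary split trees in~\cite{Hester1988} and for \twoWCST's in~\cite{Atalig2023}. The closest precedent for our dynamic programs is the approximation scheme of Jacobs, Cicalese, Laber and Molinaro~\cite{Jacobs2010} for searching in bounded-degree trees, which combines a logarithmic height bound with subproblems indexed by the free positions on a path. Optimal \GBST's can have linear height, so Theorem~\ref{thm: algorithm} needs more. We show that at each scale of weights only the nearest $O(\log n)$ ancestors need to be recorded.


\section{Preliminaries}\label{sec: preliminaries}

The keys are $\Keys=\{1,\ldots,n\}$, with $n\ge1$, and queries come from $(0,n+1)$. Key $k$ has weight $\beta_k\ge0$. For $0\le i\le n$, the \emph{gap} $(i,i+1)$ has weight $\alpha_i\ge0$, and we treat it as a single query. Weights need not sum to $1$. For $S\subseteq\Keys$ we write $\beta(S)=\sum_{k\in S}\beta_k$. Logarithms are to base $2$.

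A \GBST is a binary tree whose vertices are \emph{nodes}, which have two children, and \emph{leaves}, which stand for null pointers. Each node has an equality key $e\in\Keys$ and a split key $s\in\Keys$. A search for $q$ that reaches the node halts there if $q=e$. Otherwise it moves left if $q<s$ and right if $q\ge s$. A node \emph{holds} key $k$ if the search for $k$ halts at it. The tree is a \GBSTnil if every key is held by some node. It is a \GBSTloc if, in addition, no leaf is reached by two different gaps. The successful-only model is the special case of \GBSTnil in which every $\alpha_i$ is $0$.

Let $\depth_T(q)$ be the number of nodes visited by the search for $q$ in $T$, and let $\cost(T)$ be the sum over all keys and gaps of weight times depth. The \emph{offset} $\off(v)$ of a vertex $v$ is its number of proper ancestors, and the depth of a node $v$ is $\off(v)+1$. The subtree rooted at $v$ is $T_v$, and $w(v)$ is the total weight of the queries that reach $v$. The \emph{interval} $I_v$ consists of the values that would reach $v$ if equality tests were ignored. We write it as $[a,b)$ with integers $a,b$.

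A node that holds no key is \emph{vacant}. We allow such nodes to have no equality key at all, since supplying one cannot lengthen a search. Any tree can be trimmed to at most $2n$ nodes without lengthening a search: replace unreached subtrees by leaves, and splice out vacant nodes that have an unreached child. Every remaining node holds a key or sends queries both ways, and nodes of the second kind have distinct split keys. A \GBSTnil can even be brought to the form used in~\cite{HW-generalized,CGMY-huang}, with exactly $n$ nodes. As long as some node $v$ is vacant, move a key held in $T_v$ up to $v$, or replace $T_v$ by a leaf if it holds none.

Both of our algorithms use the fact that weights decay geometrically along the paths of an optimal tree.

\begin{lemma}\label{lem: decay}
Let $T$ be an optimal tree in any of the three variants, and let vertex $v$ lie $d$ edges below vertex $u$. Then $w(v)\le 2^{-\lfloor d/16\rfloor}\,w(u)$.
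\end{lemma}

\begin{proof}
We show that $d\cdot w(v)\le 8\,w(u)$. The lemma follows by applying this to consecutive segments of $16$ edges. Assume that $d\ge1$ and $w(v)>0$, and let $I_v=[a,b)$. Choose an integer $m\in[a,b)$ such that each of $J_1=[a,m)$ and $J_2=[m+1,b)$ contains at most half of the weight that reaches $v$. Of the $d$ nodes on the path from $u$ to the parent of $v$, let $d_i$ hold keys in $J_i$. Then $d_1+d_2\le d$.

We build a replacement for $T_u$. Its top is a binary search tree on the split keys $\{a,m,m+1,b\}\cap\Keys$. The node with split key $m$, if there is one, has equality key $m$, and the other top nodes are vacant. Below the top, the queries in $[m,m+1)$ go to a leaf, and those on either side of $[a,b)$ go to a copy of $T_u$. The queries in $J_i$ go through a chain made of the $d_i$ path nodes that hold keys in $J_i$, in their original order, and then to a copy of $T_v$. (Each path node directs all of $I_v$ to the same side. The chain continues on that side and has a leaf on the other.)

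The new tree is correct, and no depth grows by more than $4$. If a query used to reach $v$, its depth changes by at most $4-d+d_i$ if it is in $J_i$, and by at most $4-d$ if it is in $[m,m+1)$. As $T$ is optimal,
\[
0\;\le\; 4\,w(u)-d\,w(v)+\tfrac12(d_1+d_2)\,w(v)\;\le\; 4\,w(u)-\tfrac12 d\,w(v). \qedhere
\]
\end{proof}


\section{The Successful-Only Algorithm}\label{sec: algorithm}

In this section all gaps have weight $0$. Arithmetic operations and comparisons on weights are charged unit time.

\begin{theorem}\label{thm: algorithm}
For every fixed $\eps>0$, an optimal successful-only \GBST can be computed in time $O(n^{3+\log 3+\eps})$. In particular, it can be computed in time $O(n^{4.6})$.
\end{theorem}

\begin{proof}
Keys of weight $0$ can be set aside and later attached at leaves for free, so assume that all key weights are positive.

Here is the idea. Suppose we know which ancestors of a vertex $v$ hold keys from $I_v$. Then the choice of these keys can be made together with the choice of $T_v$, and it does not affect the rest of the tree. So a subproblem can specify a set of ancestors in place of a set of holes. There are still exponentially many such sets. But a hole that is heavier than everything in $T_v$ can be recognized from its weight alone, and we will see that all other holes are held within $O(\log n)$ levels of $v$.

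\myparagraph{Structure of optimal trees.}
A \emph{tree for} $S\subseteq\Keys$ is a tree for the instance with key set $S$, and $\opt(S)$ is the least cost of such a tree. Take any binary tree in which the keys of $S$ are placed at distinct nodes so that, at every node, the keys in the left subtree are smaller than those in the right subtree. It can be made into a tree for $S$ with the same depths. At each node, split at the least key of the right subtree. If that subtree has no key, swap the two subtrees and split at $\min S$. So we need not always specify split keys.

\begin{claim}\label{cla: insert}
For every $S\subseteq\Keys$, key $a\notin S$ and integer $t\ge0$,
\[
\opt(S\cup\{a\})\;\le\;\opt(S)+(16t+1)\beta_a+2^{-t}\beta(S).
\]
\end{claim}

\begin{proof}
In an optimal tree for $S$, follow the search for $a$ for $16t$ edges, or until it reaches a leaf. Let $v$ be the vertex reached. Leaves have weight $0$, so by Lemma~\ref{lem: decay} we have $w(v)\le2^{-t}\beta(S)$ in both cases. Insert a node holding $a$ directly above $v$. It has depth at most $16t+1$, and only the keys in $T_v$ move down, each by one level.
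\end{proof}

From now on $T$ is a fixed optimal tree for $\Keys$ without vacant nodes. Each subtree of $T$ is optimal for the keys it holds. The next claim is a weak substitute for the heaviest-key rule. Let $C=32\lceil\log 2n\rceil+2$.

\begin{claim}\label{cla: nearly heaviest}
If node $u$ of $T$ holds key $a$, then every key held in $T_u$ has weight at most $C\beta_a$.
\end{claim}

\begin{proof}
Let $S$ be the set of keys held in $T_u$, and let $S_1,S_2$ be the sets held in its two subtrees. Then $\opt(S)=\beta(S)+\opt(S_1)+\opt(S_2)$. Let $b$ be a heaviest key of $S$, and assume $b\ne a$. Keep the split key of $u$, but let $u$ hold $b$. This removes $b$ from one of $S_1,S_2$, which lowers the optimum of that set by at least $\beta_b$, because the node of $b$ can be left vacant. It then adds $a$ to one of the two sets. By Claim~\ref{cla: insert} with $t=\lceil\log2n\rceil$, and since $\beta(S)\le n\beta_b$, this costs at most $(16t+1)\beta_a+\beta_b/2$. By optimality $\beta_b\le(16t+1)\beta_a+\beta_b/2$, so $\beta_b\le C\beta_a$.
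\end{proof}

Lemma~\ref{lem: decay} and Claim~\ref{cla: nearly heaviest} would suffice for polynomial time. To obtain the stated exponent, we show that weights nearly halve at each level as long as all keys are relatively light. Fix an integer constant $\ell\ge4$, and let $\kappa=(32\ell+1)4^{\ell}$.

\begin{claim}\label{cla: fast decay}
Let $u$ be a node of $T$ such that every key held in $T_u$ has weight at most $w(u)/\kappa$. If node $v$ lies $\ell$ edges below $u$, then $w(v)\le2^{3-\ell}w(u)$.
\end{claim}

\begin{proof}
Let $W=w(u)$. Let $R_1,\ldots,R_{2^\ell}$ be the subtrees at the $2^\ell$ positions $\ell$ edges below $u$, from left to right, where a position without a node has an empty subtree. Let $S'$ be the set of keys they hold. Divide them into $2^{\ell-2}$ groups of four consecutive subtrees. There are $2^{\ell-2}-1\ge 3\cdot2^{\ell-4}$ groups that do not contain $T_v$, so one such group $\Gamma$ has weight at most $\frac{16}{3}2^{-\ell}W$.

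We raise $T_v$ by one level and lower $\Gamma$ by one level. As in alphabetic coding~\cite{Gilbert1959}, identify the positions of offset $j$ in a binary tree with the dyadic subintervals of $[0,1)$ of length $2^{-j}$. Call the length $2^{-\ell}$ a unit. Going from left to right, allot three units to $T_v$, half a unit to each subtree in $\Gamma$, and one unit to every other $R_i$. The total length is $1$. The interval allotted to $T_v$ contains a dyadic interval of two units, and all other allotted intervals are dyadic. Attach the subtrees at the corresponding positions, with vacant nodes above them. Their order is preserved, so this is a tree for $S'$, and
\[
\opt(S')\;\le\;\cost(T_u)-w(v)+\tfrac{16}{3}\,2^{-\ell}W .
\]
Fewer than $2^\ell$ keys of $T_u$ are missing from $S'$. Add them one at a time, using Claim~\ref{cla: insert} with $t=2\ell$. Each costs at most $(32\ell+1)W/\kappa+4^{-\ell}W=2\cdot4^{-\ell}W$. As $T_u$ is optimal, $w(v)\le(\frac{16}{3}+2)\,2^{-\ell}W\le 2^{3-\ell}W$.
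\end{proof}

Next we divide the keys into weight classes. Let $\theta_1$ be the largest key weight, and let $\theta_{c+1}$ be the largest key weight that is at most $\theta_c/2$, for as long as one exists. This defines $\theta_1>\cdots>\theta_z$. Put $\Keys_c=\{k:\beta_k\le\theta_c\}$ and $\Keys_{z+1}=\emptyset$. The keys in $\Keys_c\setminus\Keys_{c+1}$ form \emph{class $c$}, and their weights lie in $(\theta_c/2,\theta_c]$. For $c\le z$ define
\[
\nu_c=\frac1{\theta_c}\sum_{k:\;\beta_k\le C\theta_c}\beta_k
\qquad\text{and}\qquad
\Delta_c=\Big\lceil\frac{\ell}{\ell-3}\log\nu_c\Big\rceil+\ell+16\lceil\log(2\kappa C)\rceil ,
\]
and let $\Delta_{z+1}=0$. Note that $\nu_c\ge1$. The nonzero contributions of one key to the numbers $\nu_c$ are at most $C$, and consecutive ones differ by a factor of at least $2$. Hence
\begin{equation}\label{eqn: sum of nu}
\textstyle\sum_{c}\nu_c\;\le\;2Cn .
\end{equation}

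\begin{claim}\label{cla: window}
Suppose that node $u$ of $T$ holds a key of $\Keys_c$, and that $v$ is a node of $T_u$ with $w(v)>\theta_c/2$. Then the distance from $u$ to $v$ is less than $\Delta_c$.
\end{claim}

\begin{proof}
By Claim~\ref{cla: nearly heaviest}, all keys in $T_u$ have weight at most $C\theta_c$, so $w(u)\le\nu_c\theta_c$. Walk from $u$ towards $v$ in strides of $\ell$ edges, as long as at least $\ell$ edges remain and the current node has weight at least $\kappa C\theta_c$. Claim~\ref{cla: fast decay} applies to each stride, so there are at most $1+(\log\nu_c)/(\ell-3)$ strides. When the walk stops, either fewer than $\ell$ edges remain, or the current weight is less than $2\kappa C\,w(v)$. In both cases fewer than $16\lceil\log(2\kappa C)\rceil$ edges remain, in the second case by Lemma~\ref{lem: decay}.
\end{proof}

\myparagraph{The dynamic program.}
A \emph{subproblem} is a triple $(I,c,D)$, where $I$ is a possibly empty interval of keys, $1\le c\le z+1$, and
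\[
D\subseteq\{0,1,\ldots,\Delta_c-1\}\qquad\text{with}\qquad |D|\le|I\cap\Keys_c| .
\]
The elements of $D$ stand for ancestors: $0$ is the parent, $1$ is the grandparent, and so on. A \emph{solution} assigns a distinct key $k_\delta\in I\cap\Keys_c$ to each $\delta\in D$, and gives a tree $R$ for the other keys of $I\cap\Keys_c$. Its \emph{value} is $\cost(R)-\sum_{\delta\in D}\delta\,\beta_{k_\delta}$. In other words, the root of $R$ counts as depth $1$, and ancestor $\delta$ counts as depth $-\delta$.

The algorithm computes a number $F(I,c,D)$ for each subproblem. If $I\cap\Keys_c=\emptyset$ then $F(I,c,D)=0$. Otherwise $F(I,c,D)$ is the least of the following candidates, or $\infty$ if there is none. A candidate is considered only if all triples appearing in it are subproblems.
\begin{description}
\item[Split.] Let $D^+=\{0\}\cup\{\delta+1:\delta\in D\}$. For each partition of $I$ into a prefix $I_1$ and a suffix $I_2$, and each partition of $D^+$ into $D_1$ and $D_2$ (any of these parts may be empty), there is the candidate
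\[
\beta(I\cap\Keys_c)+F(I_1,c,D_1)+F(I_2,c,D_2).
\]
\item[Assign.] Let $k_1,\ldots,k_h$ be the class-$c$ keys in $I$, in order of non-increasing weight, where $h\ge0$. If $h\le|D|$, let $\delta_1>\cdots>\delta_h$ be the $h$ largest elements of $D$. Then there is the candidate
\[
F\big(I,\,c+1,\,D\setminus\{\delta_1,\ldots,\delta_h\}\big)-\textstyle\sum_{j=1}^h\delta_j\beta_{k_j}.
\]
\end{description}
The recurrence is not circular. Call $|I\cap\Keys_c|-|D|$ the size of a subproblem. In a split, the two new sizes are non-negative and sum to one less than the old size. An assignment preserves the size and increases $c$.

\emparagraph{Correctness of the algorithm.}
By induction, every finite $F(I,c,D)$ is the value of a solution, which can be recovered by tracing the minima. For an assignment this is immediate. For a split, the key assigned to $0\in D^+$ becomes the root above the two trees, and every key of $I\cap\Keys_c$ counts as one level deeper than it did in its part. So $F(\Keys,1,\emptyset)$, if finite, is the cost of a tree for $\Keys$. It remains to show that $F(\Keys,1,\emptyset)\le\cost(T)$.

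Let $v$ be a vertex of $T$, and regard $I_v$ as a set of keys. Let $c(v)$ be the class of a heaviest key held in $T_v$, with $c(v)=z+1$ if $v$ is a leaf. Let $D(v,c)$ be the set of those $\delta\ge0$ for which the ancestor $\delta+1$ edges above $v$ holds a key of $I_v\cap\Keys_c$. Define
\[
V(v,c)=\sum_{k\in I_v\cap\Keys_c}\beta_k\big(\depth_T(k)-\off(v)\big).
\]
Call the pair $(v,c)$ \emph{relevant} if $v$ is the root and $c=1$, or if $v$ has a parent $p$ and $c(p)\le c\le c(v)$.

\begin{claim}\label{cla: complete}
If $(v,c)$ is relevant, then $(I_v,c,D(v,c))$ is a subproblem and $F(I_v,c,D(v,c))\le V(v,c)$.
\end{claim}

\begin{proof}
Clearly $|D(v,c)|\le|I_v\cap\Keys_c|$. Let $\delta\in D(v,c)$. Then $v$ has a parent $p$, and the node $\delta$ edges above $p$ holds a key of $\Keys_c$. Since $w(p)>\theta_{c(p)}/2\ge\theta_c/2$, Claim~\ref{cla: window} gives $\delta<\Delta_c$. So the triple is a subproblem.

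We prove the inequality by induction from the leaves up and, for each $v$, in order of decreasing $c$. If $I_v\cap\Keys_c=\emptyset$, both sides are $0$. Otherwise $c\le z$, and there are two cases.

\smallskip\noindent\underline{Case 1}: $c=c(v)$.
Then $v$ is a node, and the pairs $(v_1,c)$ and $(v_2,c)$ for its children are relevant. The key held by $v$ is in $I_v\cap\Keys_c$, so $D(v_1,c)$ and $D(v_2,c)$ partition $D(v,c)^+$. Also $V(v,c)=\beta(I_v\cap\Keys_c)+V(v_1,c)+V(v_2,c)$. The corresponding split candidate gives the inequality.

\smallskip\noindent\underline{Case 2}: $c<c(v)$.
Then $(v,c+1)$ is relevant, and all class-$c$ keys of $I_v$ are held by proper ancestors of $v$. Any two keys of $I_v$ held by proper ancestors of $v$ can trade places without affecting other searches. So if their weights differ, the heavier one is held higher. (This exchange argument appears in~\cite[Lemma~2]{HW-generalized}.) Hence the class-$c$ keys occupy the largest elements of $D(v,c)$ in order of weight, and the remaining elements form $D(v,c+1)$. In the notation of the recurrence, $V(v,c)=V(v,c+1)-\sum_j\delta_j\beta_{k_j}$. The assignment candidate gives the inequality.
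\end{proof}

At the root, Claim~\ref{cla: complete} says that $F(\Keys,1,\emptyset)\le\cost(T)$, as required.

\emparagraph{Running time.}
For each $c$ there are $O(n^22^{\Delta_c})$ subproblems. Once the keys are sorted by weight, $\beta(I\cap\Keys_c)$ and the assignment candidate take $O(n)$ time per subproblem. There are $O(n^33^{\Delta_c})$ split candidates, and each takes $O(\Delta_c)=O(\log n)$ time. Let $\gamma=\frac{\ell}{\ell-3}\log3$. Since $\kappa$ is constant and $C=O(\log n)$, we have $3^{\Delta_c}=O(\nu_c^{\gamma}\log^{O(1)}n)$. By~\eqref{eqn: sum of nu}, $\sum_c\nu_c^\gamma\le(2Cn)^\gamma$. The total time is therefore $O(n^{3+\gamma}\log^{O(1)}n)$. As $\ell$ grows, $\gamma$ tends to $\log3<1.585$. This proves Theorem~\ref{thm: algorithm}.
\end{proof}


\section{The Hardness of Unsuccessful Searches}\label{sec: hardness}

Claim~\ref{cla: window} depends on the fact that a heavy query can displace a light key from a high node. A heavy gap cannot do this, because no equality test detects it. So gaps can force a long path whose equality tests all serve light keys far below. This section shows that choosing those keys is hard.

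\begin{theorem}\label{thm: hardness}
Given integer weights $(\alpha,\beta)$ and a bound, all written in binary, it is NP-complete to decide whether some \GBSTnil has cost at most the bound. The same holds for \GBSTloc.
\end{theorem}

\begin{proof}
Both problems are in NP, as trees with at most $2n$ nodes suffice. We reduce from \textsc{Exact Cover by 3-Sets}, which is NP-complete~\cite{GareyJohnson}. Its input is a list $S_1,\ldots,S_m$ of three-element subsets of $\{1,\ldots,p\}$, and the question is whether some of these sets cover every element exactly once. We may assume that $p\le3m$ and, by repeating sets, that $m=2^h$. We use rational weights of polynomial length, which can be scaled to integers.

The weights come in three scales. Very heavy gaps fix the shape of the tree, except for one binary choice per set. Keys of nearly equal weight then ensure that choosing $S_t$ sends three keys, representing its elements, up to a long path at the top of the tree. Finally, the small differences between key weights make the cost a quadratic function of the choices, and we tune this function so that exact covers minimize it.

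\myparagraph{The construction.}
The instance is laid out according to a binary tree called the \emph{plan}. Its internal vertices are \emph{walls} and its external vertices are \emph{blocks}. Let
\[
\omega=8\cdot3^h,\qquad L=\omega-(2m-1),\qquad \tau=L+2h+5 .
\]
Note that $L\ge3m\ge p$. The plan begins with a \emph{spine} of $L$ walls, each the right child of the previous one and each with an empty block as its left child. The right child of the last spine wall is the root of a perfect binary tree of $2m-1$ walls. The $m$ lowest of these, $g_1,\ldots,g_m$, are \emph{switches}. The left and right children of $g_t$ are blocks $X_t$ and $Y_t$. There are $\omega$ walls in all.

Give left edges of the plan length $2$ and right edges length $1$, and let $o(g)$ be the distance from the root to wall $g$. Then $o(g)+2<\tau$ for every wall. Put $r_t=\tau-o(g_t)-1$. If the path from the root of the perfect tree to $g_t$ has $j$ right edges, then $r_t=j+4$. Hence
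\begin{equation}\label{eqn: count}
4\le r_t\le h+4\qquad\text{and}\qquad \textstyle\sum_{t}2^{r_t-1}=8\cdot 3^h=\omega .
\end{equation}

The keys are listed by an in-order traversal of the plan. Each wall $g$ contributes $2\tau$ keys of weight $0$, called its \emph{padding}. Denote the middle two by $k_g$ and $k_g+1$. We call $k_g$ the \emph{key of $g$} and $(k_g,k_g+1)$ the \emph{gap of $g$}. All gaps other than those of walls have weight $0$.

Each of $X_t$ and $Y_t$ contributes $2^{r_t}-1$ \emph{block keys}. The weight of a block key is a large number $M$ plus its \emph{bonus}. Write $r=r_t$ and $S_t=\{i_1<i_2<i_3\}$, and number the keys of $X_t$ from $1$ to $2^r-1$.
\begin{itemize}
\item The keys numbered $2^{r-1}$, $2^{r-2}$ and $3\cdot2^{r-2}$ are \emph{element keys}. They represent $i_1$, $i_2$ and $i_3$, respectively. A key representing $i$ has bonus $b(i)=2(p+1-i)$.
\item The $2^{r-1}-1$ keys numbered $1,3,\ldots,2^r-3$ are \emph{ballast keys}, with bonus $-\lambda_t$.
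\item The other $2^{r-1}-3$ keys of $X_t$, and all keys of $Y_t$, are \emph{plain}, with bonus $0$.
\end{itemize}
To define $\lambda_t$, let $\sigma(x)=\sum_{j=1}^{x}2^{j-1}(x-j)$. This is the total height of the nodes of a perfect tree with $x$ levels, if the bottom level has height $0$. Set
\[
a_t=(r-1)\,b(i_1)+(r-2)\big(b(i_2)+b(i_3)\big),\qquad
\pi_t=\sum_{i\in S_t}\sum_{j=i}^{p}(2\tau-2j-1),\qquad
\lambda_t=\frac{\pi_t-a_t}{\sigma(r-1)} .
\]
Since $\tau\ge p+r$, each term $2\tau-2j-1$ is at least $2(r-1)$. So $\pi_t\ge(r-1)\sum_{i\in S_t}b(i)\ge a_t$, and $\lambda_t\ge0$.

Let $P$ be the number of block keys, let $B$ be the largest absolute value of a bonus, and set $M=B(2P\tau+2)$. Finally, order the walls by a pre-order traversal that visits right children before left children. The gap of wall $g$ gets weight $\alpha(g)=1+\tau Z_g$, where $Z_g$ is the total weight of all block keys and of the gaps of all later walls. The instance can be computed in polynomial time.

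In any tree, define the \emph{height} of a key or node to be $\tau$ minus its depth. Let $H(T)$ be the total height of the block keys in $T$, and let $G(T)$ be the sum over the block keys of bonus times height. Writing $\depth_T(g)$ for the depth of the gap of $g$, we have
\begin{equation}\label{eqn: cost split}
\cost(T)=\sum_g\alpha(g)\depth_T(g)+\tau\,\beta(\Keys)-M\cdot H(T)-G(T).
\end{equation}

\myparagraph{Canonical trees.}
For each $A\subseteq\{1,\ldots,m\}$ we define a tree $T^A$. Let $\langle s\rangle(R,R')$ denote a node with split key $s$ and subtrees $R,R'$. Each wall $g$ becomes a \emph{gate}, consisting of an \emph{upper} and a \emph{lower} node, in one of the two forms
\[
\langle k_g+1\rangle\big(\,\langle k_g\rangle(R,\bot),\;R'\,\big)
\qquad\text{or}\qquad
\langle k_g\rangle\big(\,R,\;\langle k_g+1\rangle(\bot,R')\,\big).
\]
Here $\bot$ is the leaf for the gap of $g$, and $R,R'$ are built from the left and right children of $g$. The switches $g_t$ with $t\notin A$ use the second form, and all other walls use the first. So the upper node of $g$ has offset $o(g)$, and the gap of $g$ has depth $o(g)+2$. The lower node holds $k_g$.

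Of the two blocks below $g_t$, one starts at offset $o(g_t)+1$ and is called \emph{shallow}. The other starts at offset $o(g_t)+2$ and is called \emph{deep}. Thus $X_t$ is deep exactly when $t\in A$. The shallow block stores all its keys in a perfect binary search tree with $r_t$ levels. The deep block stores $2^{r_t-1}-1$ of its keys (the ballast keys, if it is $X_t$) in a perfect binary search tree with $r_t-1$ levels. Both trees end at depth $\tau$.

The deep block \emph{exports} its other $2^{r_t-1}$ keys, of which at least five are plain. By~\eqref{eqn: count}, there are as many exported keys as upper nodes. The upper node of each switch takes a plain key exported below that switch. The upper node of each other non-spine wall takes a plain key exported below the leftmost switch of its right subtree. This uses at most two keys per switch. The remaining $L$ exported keys fill the upper nodes of the spine, at depths $1,\ldots,L$, in order of non-increasing bonus.

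Every key placed so far lies on its own search path. Apart from the leaves $\bot$, all leaves are reached only by queries of weight $0$. We replace them by subtrees that hold the remaining padding keys and separate the remaining gaps. The result $T^A$ is a \GBSTloc, and hence also a \GBSTnil. All its queries of positive weight have depth at most $\tau$. Its total height does not depend on $A$:
\[
H(T^A)\;=\;H^*\;:=\;\sum_g(\tau-o(g)-1)+\sum_t\big(\sigma(r_t)+\sigma(r_t-1)\big).
\]
So among canonical trees only the last term of~\eqref{eqn: cost split} varies. For $1\le j\le p$, let $n_j(A)$ be the number of pairs $(t,i)$ with $t\in A$, $i\in S_t$ and $i\le j$. The sets indexed by $A$ form an exact cover if and only if $n_j(A)=j$ for all $j$.

\begin{claim}\label{cla: quadratic}
$G(T^A)=G^*-\sum_{j=1}^p\big(n_j(A)-j\big)^2$, where $G^*=\sum_{t=1}^m a_t+\sum_{j=1}^pj^2$.
\end{claim}

\begin{proof}
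Write $n_j=n_j(A)$. If $t\notin A$, the ballast keys of $X_t$ have height $0$, and its element keys contribute $a_t$. If $t\in A$, the ballast keys contribute $-\lambda_t\sigma(r_t-1)=a_t-\pi_t$. The exported keys that represent elements $i\le j$ occupy depths $1,\ldots,n_j$. As $b(i)$ is twice the number of indices $j$ with $i\le j\le p$, we get
\begin{equation}\label{eqn: gain}
G(T^A)=\sum_{t\notin A}a_t+\sum_{t\in A}(a_t-\pi_t)+\sum_{j=1}^p2\sum_{d=1}^{n_j}(\tau-d).
\end{equation}
Now $2\sum_{d=1}^{n_j}(\tau-d)=(2\tau-2j-1)\,n_j+j^2-(n_j-j)^2$, and $\sum_j(2\tau-2j-1)\,n_j=\sum_{t\in A}\pi_t$. Substituting these into~\eqref{eqn: gain} proves the claim.
\end{proof}

\emparagraph{Optimality of canonical trees.}
Let $T$ be an optimal \GBSTnil. We show that $\cost(T)\ge\cost(T^A)$ for some $A$, treating the three scales in turn.

Say that wall $g$ \emph{has a gate} in $T$ if the last two nodes on the search path of its gap have split keys $s\le k_g$ and $s'>k_g$, in either order, both in the padding of $g$. We again call these nodes upper and lower. Each of them has one child off the path. These children are the \emph{left exit}, for values less than $s$, and the \emph{right exit}, for values at least $s'$. The \emph{entry} of the left or right child of $g$ in the plan is the corresponding exit. The entry of the root of the plan is the root of $T$.

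Suppose that all proper ancestors of a plan vertex $x$ have gates whose upper nodes are their entries. Going down the plan, we then see that
\begin{itemize}
\item[($*$)] the interval of the entry of $x$ contains all keys contributed by $x$ and its descendants, and each proper ancestor of this entry belongs to the gate of a proper ancestor of $x$.
\end{itemize}

\begin{claim}\label{cla: gates}
Every wall $g$ has a gate in $T$. Its upper node is the entry of $g$ and has offset $o(g)$.
\end{claim}

\begin{proof}
We use induction on the order of the walls. The ancestors of $g$ come earlier, so the entry of $g$ is defined and satisfies~($*$).

First, the entry has offset at least $o(g)$. This is trivial for the root. Otherwise let $f$ be the parent of $g$. The exits of $f$ have offsets $o(f)+1$ and $o(f)+2$, which settles the case of a right child. If $g$ is a left child, then its sibling is an earlier wall, whose entry has offset $o(f)+1$. So the entry of $g$ has offset $o(f)+2=o(g)$.

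Second, $\depth_T(g)\le o(g)+2$. Indeed, the gaps of earlier walls have the same depths in $T$ as in a canonical tree, and a canonical tree pays less than $\alpha(g)$ for all later walls and all block keys together. So a larger depth would contradict the optimality of $T$.

Let $[s,s')$ be the interval of the leaf reached by the gap of $g$. All keys in this interval are held on the path to that leaf, so there are fewer than $\tau$ of them. Hence $s$ and $s'$ lie in the padding of $g$, with $s\le k_g<s'$. They are the split keys of two nodes on the path. By~($*$), neither of these nodes lies above the entry of $g$. The two bounds above now force the entry to have offset exactly $o(g)$, and the path from the entry onward to have just these two nodes.
\end{proof}

So the first term of~\eqref{eqn: cost split} is the same for $T$ as for the canonical trees. Moreover, each switch has one shallow and one deep block in $T$, according to the offsets of their entries. Let $A=\{t: X_t\text{ is deep in }T\}$.

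For the second scale we count available positions, as in the key-placement bound of~\cite{CGMY-huang}. A \emph{seat} is either a gate node that does not hold the key of a wall, or a position of depth at most $\tau$ at or below the entry of some $X_t$ or $Y_t$ (whether or not $T$ has a node there). By~($*$), every block key of depth at most $\tau$ occupies a seat. A seat at or below the entry of a block cannot be reached by keys of other blocks.

\begin{claim}\label{cla: seats}
The block keys occupy exactly the seats, and $H(T)\le H^*$.
\end{claim}

\begin{proof}
The search for $k_g$ follows that for the gap of $g$ until it halts. So $k_g$ is held by a gate node of height at least $\tau-o(g)-2$. The two nodes in the gate of $g$ have heights $\tau-o(g)-1$ and $\tau-o(g)-2$. Therefore exactly $\omega$ of the $2\omega$ gate nodes are seats, and their total height is at most $\sum_g(\tau-o(g)-1)$. It follows that the heights of all seats, which are non-negative, sum to at most $H^*$. By~\eqref{eqn: count}, the number of seats is
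\[
\omega+\sum_t\big((2^{r_t}-1)+(2^{r_t-1}-1)\big)\;=\;\sum_t2(2^{r_t}-1)\;=\;P .
\]
Let $E$ be the sum of $\max\{0,\depth_T(k)-\tau\}$ over the block keys $k$. Then $H(T)\le H^*-E$ and $G(T)\le B(P\tau+E)$, while $G(T^A)\ge-BP\tau$. If $E\ge1$, then~\eqref{eqn: cost split} gives
\[
\cost(T)-\cost(T^A)\;\ge\;(M-B)E-2BP\tau\;>\;0,
\]
a contradiction. So $E=0$, and the $P$ block keys fill the $P$ seats.
\end{proof}

\begin{claim}\label{cla: bonus}
$G(T)\le G(T^A)$.
\end{claim}

\begin{proof}
We compare with the three sums in~\eqref{eqn: gain}.

Let $t\notin A$. By Claim~\ref{cla: seats}, the keys of $X_t$ fill the $2^{r_t}-1$ seats at and below its entry. One of these has height $r_t-1$, and the others have heights between $0$ and $r_t-2$. So the element keys contribute at most $a_t$, and the ballast keys at most $0$.

Let $t\in A$. The $2^{r_t-1}-1$ seats at and below the entry of $X_t$ have total height $\sigma(r_t-1)$. Every other seat that a key of $X_t$ can reach is higher than all of these. So the ballast keys have total height at least $\sigma(r_t-1)$, and they contribute at most $a_t-\pi_t$.

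It remains to consider the element keys of the blocks $X_t$ with $t\in A$. By Claim~\ref{cla: gates}, the first non-spine wall has its entry at offset $L$, and by~($*$) the interval of this entry contains all block keys. So at each of the depths $1,\ldots,L$, only one node can hold a block key. Since $n_j(A)\le3m\le L$, the $n_j(A)$ keys that represent elements $i\le j$ have total height at most $\sum_{d=1}^{n_j(A)}(\tau-d)$. Doubling and summing over $j$ bounds the contribution of these element keys by the third sum in~\eqref{eqn: gain}.
\end{proof}

By~\eqref{eqn: cost split} and Claims~\ref{cla: gates}--\ref{cla: bonus}, $\cost(T)\ge\cost(T^A)$. Each canonical tree is a \GBSTloc, so the optimum in both variants equals $\min_A\cost(T^A)$. By Claim~\ref{cla: quadratic}, this optimum is at most
\[
\sum_g\alpha(g)\,(o(g)+2)+\tau\,\beta(\Keys)-MH^*-G^*
\]
if and only if an exact cover exists. This proves Theorem~\ref{thm: hardness}.
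\end{proof}


\section{Application To Small Weights and Approximation}\label{sec: approximation}

The reduction uses exponentially large weights. A simpler form of the dynamic program of Section~\ref{sec: algorithm} shows that this is unavoidable unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm: fptas}
The following hold for both \GBSTnil and \GBSTloc.
\begin{itemize}
\item[(a)] For non-negative integer weights with sum $W$, an optimal tree can be computed in time polynomial in $n$ and $W$.
\item[(b)] For weights with sum $1$ and any $\eps>0$, a tree whose cost exceeds the optimum by at most $\eps$ can be computed in time polynomial in the input size and $1/\eps$. This tree is also a $(1+\eps)$-approximation.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose first that all $2n+1$ weights are positive integers, with sum $W$. In a trimmed optimal tree every node has weight at least $1$. By Lemma~\ref{lem: decay}, all its nodes have depth at most $\Delta=16(\lfloor\log W\rfloor+1)$.

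A subproblem is now a triple $(I,d,D)$. Here $I=[a,b)$ is the interval of a vertex, $d\le\Delta$ is its offset, and $D\subseteq\{1,\ldots,d\}$ lists the depths of the ancestors reserved for keys of $I$. Reserved ancestors may stay vacant. Let $F(I,d,D)$ be the least of the following candidates, or $\infty$ if there is none.
\begin{description}
\item[Leaf.] This requires that $I$ contain at most $|D|$ keys and, for \GBSTloc, at most one gap. Assign the keys of $I$, heaviest first, to the elements of $D$, smallest first. The candidate is the weighted sum of these depths, plus $d$ times the weight of the gaps in $I$.
\item[Node.] This requires $d<\Delta$. For each $s\in\Keys$ and each partition of $D\cup\{d+1\}$ into $D_1$ and $D_2$, there is the candidate
\[
F\big(I\cap[0,s),\,d+1,\,D_1\big)+F\big(I\cap[s,n+1),\,d+1,\,D_2\big).
\]
\end{description}
Any choice of candidates starting from $([0,n+1),0,\emptyset)$ passes the reservation of each node to exactly one leaf. It therefore describes a correct tree, whose cost is the computed value. Conversely, take a correct tree whose nodes have depth at most $\Delta$. Pass the reservation of each node to the leaf whose interval contains the key it holds, or to any leaf below it if it is vacant. This gives a choice of candidates whose value is at most the cost of the tree. So $F([0,n+1),0,\emptyset)$ is the optimum. It is computed in time $3^{\Delta}(n\Delta)^{O(1)}$, which is polynomial in $n$ and $W$.

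Now take arbitrary non-negative weights and an integer $Q\ge1$. Replace each weight $x$ by $\lfloor Qx\rfloor+1$, and compute a tree $T$ that minimizes the resulting cost function $\cost'$. Let $T^*$ be a tree with at most $2n$ nodes that is optimal for the original weights. Then
\[
Q\cdot\cost(T)\;\le\;\cost'(T)\;\le\;\cost'(T^*)\;\le\;Q\cdot\cost(T^*)+2n(2n+1).
\]
For~(a), take $Q=2n(2n+1)+1$. Costs are integers, so $T$ is optimal. For~(b), take $Q=\lceil2n(2n+1)/\eps\rceil$. The multiplicative bound follows because every search visits the root, so $\cost(T^*)\ge1$.
\end{proof}


\section{Final Comments}\label{sec: final comments}

The constants hidden in Theorem~\ref{thm: algorithm} are very large, as is the degree of the polynomial in Theorem~\ref{thm: fptas}, so neither algorithm is practical as stated. Both would benefit from a sharper form of Lemma~\ref{lem: decay}. We do not know the true worst-case rate at which weights decay in an optimal \GBST.

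The term $\log3$ in the exponent comes from trying every way to divide a set of about $\log n$ ancestors between two subtrees. It remains open whether this can be avoided, and in particular whether the successful-only problem can be solved in time $O(n^4)$.

Our reduction uses the convention that every split is a ``$<$'' comparison to a key, since this is what ties the key of a wall to its gap. In the successful-only model, also allowing ``$\le$'' changes nothing. With unsuccessful searches it changes the problem, and the reduction would have to be adapted.


\end{document}
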